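# A SHORT PROOF OF THE KIEFER–WOLFOWITZ THEOREM FOR WICKSELL'S PROBLEM

Claude

*Autonomous unpublished manuscript*

Wang and Woodroofe showed that the integrated naive estimator in Wicksell's problem lies within $O_p(n^{-1}\log n)$ of its least concave majorant. We give an elementary proof. The height of a chord above the graph of the estimator is a sample mean, and a single exponential bound for it holds for chords of all lengths. Summing this bound over pairs of observations and a grid of points proves the theorem, in a finite-sample form that also gives the rate almost surely. The local version of the theorem follows, with an explicit rate.

## 1. Introduction

Wicksell's problem [12] is to recover a distribution of radii in three dimensions from observations made in two. Groeneboom and Jongbloed [5] approached it through a concave function $U$ that has a nonconcave unbiased estimator $U_n^\#$. Their isotonic estimator is the slope of the least concave majorant $\tilde U_n$ of $U_n^\#$. Wang and Woodroofe [11] extended this construction to a regression problem from astronomy. They proved that $\tilde U_n-U_n^\#=O_p(n^{-1}\log n)$, uniformly on intervals where $U$ is smooth and strictly curved. Our purpose is to give a short proof of that theorem.

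The proof in [11] follows the plan of Kiefer and Wolfowitz [6]. It localizes the majorant to a compact interval, interpolates $U_n^\#$ linearly at a tuned number of knots, and shows that the interpolant is concave with high probability. Marshall's lemma then reduces the problem to the interpolation error, which is controlled by an exponential inequality for suprema of empirical processes ([9], Theorem 2.14.16). We know of no other proof. Durot and Lopuhaä [2] obtain the same rate in a general setting, but they point out in their Section 3.2 that it does not cover Wicksell's problem.

None of these steps is needed below. The gap $\tilde U_n(t)-U_n^\#(t)$ is the height above the graph of a chord whose ends lie at observations or at zero. For a fixed chord, the height is an average of independent copies of a bounded variable $\xi$. The main observation is that
$$E\xi^2\le -K\,E\xi,$$
with the same $K$ for all chords, however long or lopsided. Hence $Ee^{\lambda\xi}\le1$ for a fixed $\lambda>0$, and it remains only to add up polynomially many such terms.

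Several ingredients are borrowed. Our second moment estimate refines Lemma 6.1 of [11], and Proposition 6.2 there compares mean and variance for symmetric chords of a single length. The passage from the displayed inequality to an exponential moment is familiar in learning theory, where it links the Bernstein and central conditions [10]. Conditioning on the ends of an edge of a random convex hull is a device of Rényi and Sulanke [7].

Section 2 contains the notation and the statements. The chord estimate is proved in Section 3, the main theorem in Section 4 and the local theorem in Section 5. Section 6 concerns the meaning of the hypothesis at the endpoints. For other theorems of Kiefer–Wolfowitz type, see Balabdaoui and Wellner [1] and Fang [3]. For later work on the isotonic estimator, see Sen and Woodroofe [8] and Gili, Jongbloed and van der Vaart [4].

## 2. The main results

The model and notation are those of [11]. Let $\mathbf X=(X_1,X_2,X_3)$ and $Z\ge0$ have a joint density of the form $\rho(\|\mathbf x\|,z)$ with respect to the product of Lebesgue measure and a sigma finite measure $\nu$. Put $Y=X_1^2+X_2^2$, and let $(Y_i,Z_i)$, $i\ge1$, be independent copies of $(Y,Z)$. For $s\ge0$, define
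$$h_s(y,z)=2z\big[\sqrt y-\sqrt{(y-s)_+}\big],$$
$$U_n^\#(s)=\frac1n\sum_{i=1}^nh_s(Y_i,Z_i),\qquad U(s)=Eh_s(Y,Z).$$
Note that $h_0=0$ and
$$0\le h_{s'}(y,z)-h_s(y,z)\le2z\sqrt{s'-s},\qquad 0\le s\le s'.\tag{1}$$

Let $\varphi(x)=\int z\rho(\sqrt x,z)\,\nu\{dz\}$. Integrating out $X_3$ and using polar coordinates for $(X_1,X_2)$ shows that the measure $A\mapsto E[Z;Y\in A]$ has the density
$$\psi(y)=\pi\int_y^\infty\frac{\varphi(x)\,dx}{\sqrt{x-y}},\qquad y\ge0.\tag{2}$$
By Fubini's theorem and the identity $\int_s^x[(x-y)(y-s)]^{-1/2}dy=\pi$,
$$U(t)=\int_0^t\Psi(s)\,ds,\qquad\text{where}\quad\Psi(s)=\int_s^\infty\frac{\psi(y)\,dy}{\sqrt{y-s}}=\pi^2\int_s^\infty\varphi(x)\,dx.\tag{3}$$
Thus $\Psi$ is nonincreasing. If $Z$ is bounded, then $U$ is finite by (1), and so $\Psi$ is finite on $(0,\infty)$.

Let $\tilde U_n$ be the least concave majorant of $U_n^\#$ on $[0,\infty)$, and write
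$$D_n=\tilde U_n-U_n^\#\ge0,\qquad\varepsilon_n=\sqrt{\log(n)/n}.$$
Smoothness on a closed interval means smoothness on a neighborhood of it in $[0,\infty)$. This is how the hypothesis is used in Section 6 of [11], and our Section 6 shows that one-sided smoothness at the endpoints would not suffice.

**THEOREM 2.1.** *Let $Z$ be bounded and $0\le t_0<t_1<\infty$. Assume that $U$ is twice continuously differentiable on $[t_0,t_1]$, with*
$$2\gamma_0:=\inf_{t_0\le t\le t_1}[-U''(t)]>0,$$
*and put $S_n=\sup_{t_0\le t\le t_1}|\tilde U_n(t)-U_n^\#(t)|$. Then there is a $\lambda>0$ such that*
$$Ee^{\lambda nS_n}\le23\,n^4\qquad\text{for all }n\ge1.\tag{4}$$
*Consequently $S_n=O_p[\varepsilon_n^2]$, and in fact $S_n=O[\varepsilon_n^2]$ with probability one.*

**THEOREM 2.2.** *Let $Z$ be bounded, and let $U$ be twice continuously differentiable near a point $x\ge0$ at which $U''(x)<0$. Then*
$$\sup_{t\ge0,\ |t-x|\le\varepsilon_n}|\tilde U_n(t)-U_n^\#(t)|=O_p\Big[\frac{\sqrt{\log n}}n\Big]=o_p[\varepsilon_n^2].$$

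The conclusions $O_p[\varepsilon_n^2]$ and $o_p[\varepsilon_n^2]$ are Theorems 2.1 and 2.2 of [11]. The explicit local rate agrees with the one found in [2] for other models.

Multiplying $Z$ by a positive constant multiplies $U$, $U_n^\#$ and $\tilde U_n$ by that constant. So we assume from now on that $0\le Z\le1$.

## 3. A chord lemma

The hypotheses of Theorem 2.1 are in force in this section and the next. They enter only through two inequalities: there are constants $\gamma>0$ and $B\ge1$ such that, for every $t\in[t_0,t_1]$,
$$\Psi(a)-\Psi(b)\ge\gamma\min(b-a,1),\qquad0<a\le t\le b,\tag{5}$$
$$E[Z;|Y-t|\le r]\le Br,\qquad r>0.\tag{6}$$

To see this, choose $0<\eta\le1$ and $\Gamma<\infty$ so that $\gamma_0\le-U''\le\Gamma$ on $J=[t_0-2\eta,t_1+2\eta]\cap[0,\infty)$. The interval $[a,b]\cap J$ has length at least $\min(b-a,\eta)$, which gives (5) with $\gamma=\gamma_0\eta$. Next, $\pi^2\varphi\le\Gamma$ almost everywhere on $J$, by (3). If $y\ge0$ is within $\eta$ of $[t_0,t_1]$, then splitting the integral (2) at $y+\eta$ gives
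$$\pi\psi(y)\le2\Gamma\sqrt\eta+\Psi(\eta)/\sqrt\eta.$$
This proves (6) for $r\le\eta$. For $r>\eta$, the left side of (6) is at most $1\le r/\eta$.

For $0\le a<t<b<\infty$, write
$$u=t-a,\qquad v=b-t,\qquad\ell=u+v,\qquad H=uv/\ell,$$
so that $H\le\min(u,v)$. The chord of a function $f$ over $[a,b]$ exceeds $f(t)$ by
$$\Delta_{a,t,b}f=\frac{vf(a)+uf(b)}\ell-f(t)=H\Big[\frac{f(b)-f(t)}v-\frac{f(t)-f(a)}u\Big].\tag{7}$$
If $f$ is absolutely continuous, then
$$\Delta_{a,t,b}f=H\int_0^1[f'(t+sv)-f'(t-su)]\,ds.\tag{8}$$
Let $\xi_{a,t,b}(y,z)$ be the value of (7) for the function $f(s)=h_s(y,z)$, and let
$$\lambda=\min\Big(\frac\gamma{32B},\frac1{2\sqrt{t_1}}\Big).$$

**LEMMA 3.1.** *Let $t\in[t_0,t_1]$, $0\le a<t<b<\infty$ and $\xi=\xi_{a,t,b}(Y,Z)$. Then*
$$E\xi\le-\tfrac12\gamma H\min(\ell,1),\qquad E\xi^2\le16BH\min(\ell,1).\tag{9}$$
*Moreover, $|\lambda\xi_{a,t,b}(y,z)|\le1$ for all $y\ge0$ and $0\le z\le1$, and $Ee^{\lambda\xi}\le1$.*

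PROOF. By (8) and (5),
$$E\xi=\Delta_{a,t,b}U\le-\gamma H\int_0^1\min(s\ell,1)\,ds\le-\tfrac12\gamma H\min(\ell,1).$$

For the second moment, we claim that
$$|\xi_{a,t,b}(y,z)|\le2z\sqrt H\,\min\Big(1,\frac{2\ell}{|y-t|}\Big).\tag{10}$$
Let $f(s)=h_s(y,z)$. By (1), both difference quotients in (7) lie in $[0,2z/\sqrt H]$, which proves (10) when $|y-t|\le2\ell$. If $y<t-2\ell$, then $f$ is constant on $[a,b]$ and the left side vanishes. If $y>t+2\ell$, then $y-b\ge(y-t)/2\ge H$, and $|f''|\le\frac12z(y-b)^{-3/2}$ on $[a,b]$. So (8) gives
$$|\xi_{a,t,b}(y,z)|\le\frac{zH\ell}{2(y-b)^{3/2}}\le\frac{z\sqrt H\,\ell}{y-t},$$
and (10) holds in all cases. Since $Z^2\le Z\le1$, it follows from (10) and (6) that
$$E\xi^2\le4H\int_0^1E\Big[Z;|Y-t|\le\frac{2\ell}{\sqrt s}\Big]ds\le4H\min(1,4B\ell).$$
This proves (9).

Finally, $|\lambda\xi_{a,t,b}|\le1$ by (10), because $H\le t_1$. As $e^w\le1+w+w^2$ for $|w|\le1$, we obtain from (9) that
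$$Ee^{\lambda\xi}\le1+\lambda\big(E\xi+\lambda E\xi^2\big)\le1.\qquad\square$$

## 4. Proof of Theorem 2.1

There are three steps.

STEP 1: *The gap is the height of a chord.* Put $Y_0=0$. The function $U_n^\#$ is nondecreasing, convex between neighboring points of $\{Y_0,\dots,Y_n\}$, and constant beyond the largest of them. So the graph of $\tilde U_n$ is the upper boundary of the convex hull of the points $(Y_i,U_n^\#(Y_i))$, $0\le i\le n$, continued horizontally to the right. Thus, if $D_n(t)>0$, there are $i$ and $j$ for which $Y_i<t<Y_j$ and
$$nD_n(t)=n\Delta_{Y_i,t,Y_j}U_n^\#=\sum_{k=1}^n\xi_{Y_i,t,Y_j}(Y_k,Z_k).$$

STEP 2: *A fixed point.* Let $t\in[t_0,t_1]$. By Step 1,
$$e^{\lambda nD_n(t)}\le1+\sum_{i,j}1_{\{Y_i<t<Y_j\}}\prod_{k=1}^n\exp\big[\lambda\xi_{Y_i,t,Y_j}(Y_k,Z_k)\big],$$
where the sum is over the $n^2$ pairs with $0\le i\le n$, $1\le j\le n$ and $i\ne j$. In the term $(i,j)$, condition on observations $i$ and $j$ (on $j$ alone if $i=0$). The chord is then fixed, and Lemma 3.1 applies. The factors with $k\in\{i,j\}$ are at most $e$ each, and the other factors are independent with means at most one. Therefore
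$$Ee^{\lambda nD_n(t)}\le1+e^2n^2.$$

STEP 3: *The supremum.* Divide $[t_0,t_1]$ into $n^2$ equal intervals, with right endpoints $s_1,\dots,s_{n^2}$. If $t$ lies in the $m$th interval, then by (1) and the monotonicity of $\tilde U_n$,
$$D_n(t)\le D_n(s_m)+\frac{2\sqrt{t_1}}n\le D_n(s_m)+\frac1{\lambda n}.$$
Hence
$$Ee^{\lambda nS_n}\le e\sum_{m=1}^{n^2}Ee^{\lambda nD_n(s_m)}\le en^2(1+e^2n^2)\le23\,n^4,$$
which is (4). By Markov's inequality,
$$P\big[S_n>6\varepsilon_n^2/\lambda\big]\le23\,n^{-2}.\tag{11}$$
This gives the bound in probability and, by the Borel–Cantelli lemma, the almost sure bound. $\square$

## 5. Proof of Theorem 2.2

We compare $U_n^\#$ near $x$ with $U$ plus an affine function. This idea comes from Section 7 of [11], where it is credited to a referee. The error is bounded by dyadic interpolation, as in Lévy's construction of Brownian motion.

Choose a neighborhood $[t_0,t_1]$ of $x$ in $[0,\infty)$ to which Theorem 2.1 applies, and fix $M>0$ with $\gamma_0M^2/2\ge6/\lambda$. Let
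$$I=\{s\ge0:|s-x|\le(M+1)\varepsilon_n\},$$
with $n$ so large that $I\subseteq[t_0,t_1]$. Write $|I|$ for the length of $I$ and $\|\cdot\|$ for the supremum norm on $I$.

Let $R=U_n^\#-U$, and let $R_j$ be its piecewise linear interpolant for the division of $I$ into $2^j$ equal intervals. Then $\|R_{j+1}-R_j\|$ is the largest of the $2^j$ variables $|\Delta_{a,(a+b)/2,b}R|$, where $[a,b]$ runs over these intervals. Each is the absolute value of a centered sample mean, and by (9) its second moment is at most $4B\,4^{-j}|I|^2/n$. Bound the square of the maximum by the sum of the squares. Since $R$ is continuous, $R_j\to R$ uniformly, and so $\delta_n:=\|R-R_0\|$ satisfies
$$E\delta_n\le\sum_{j=0}^\infty\Big(\frac{4B\,2^{-j}|I|^2}n\Big)^{1/2}=O\Big[\frac{\sqrt{\log n}}n\Big].\tag{12}$$

By (11) and (12), it suffices to show that if $S_n\le6\varepsilon_n^2/\lambda$, then $D_n(t)\le2\delta_n$ for every $t\ge0$ with $|t-x|\le\varepsilon_n$. On $I$, the function $V=U+R_0+\delta_n$ satisfies
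$$U_n^\#\le V\le U_n^\#+2\delta_n,\qquad V''\le-\gamma_0.$$
So its tangent line $L$ at $t$ satisfies
$$L(s)\ge U_n^\#(s)+\tfrac12\gamma_0(s-t)^2,\qquad s\in I.$$
In particular $L\ge U_n^\#$ on $I$. By the choice of $M$, also $L\ge U_n^\#+S_n\ge\tilde U_n$ at each nonzero endpoint of $I$.

Suppose that $\tilde U_n(t)>L(t)$. The concave function $\tilde U_n-L$ is then positive at $t$ and nonpositive at those endpoints, so it is nonpositive on $[0,\infty)\setminus I$. Hence $L$ majorizes $U_n^\#$ on all of $[0,\infty)$, which forces $\tilde U_n\le L$, a contradiction. Therefore
$$\tilde U_n(t)\le L(t)=V(t)\le U_n^\#(t)+2\delta_n.\qquad\square$$

## 6. A remark on the endpoints

The following example is not needed for the proofs. It shows that Theorem 2.1 would be false if only the restriction of $U$ to $[t_0,t_1]$ were assumed smooth.

Take $Z\equiv1$ and $[t_0,t_1]=[0,1]$. Let $\varphi(x)$ equal $c$ on $[0,1]$, $c(x-1)^{-3/4}$ on $(1,2)$ and zero elsewhere, where $c$ is a normalizing constant. The restriction of $U$ to $[0,1]$ is a quadratic with second derivative $-\pi^2c$.

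Let $d=n^{-4/9}$, $(a,t,b)=(1-2d,1-d,1)$ and $\xi=\xi_{a,t,b}(Y,Z)$. Then $E\xi=-\pi^2cd^2/2$ and $|\xi|\le\sqrt{2d}$. On the event $a<Y<t$ we have $\xi^2=Y-a$, and (2) shows that $\psi\ge c'd^{-1/4}$ on $(a,t)$ for a constant $c'>0$. So $E\xi^2\ge c'd^{7/4}/2$.

Since $1/n=d^{9/4}$, the variable $\Delta_{a,t,b}U_n^\#$ has mean $O(d^2)$ and, for large $n$, standard deviation at least a positive multiple of $d^2$. Its summands are uniformly $o(d^2)$. The Lindeberg central limit theorem and the inequality $D_n(t)\ge\Delta_{a,t,b}U_n^\#$ now give
$$\liminf_{n\to\infty}P\big[S_n>n^{-8/9}\big]>0.$$
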